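\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ll}{\operatorname{ll}}
\newcommand\cB{\mathcal B}
\newcommand\Z{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Generic non-rigidity of quantum tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $U_q$ be Lusztig's quantum group at a complex root of unity of odd order larger than the Coxeter number. Andersen and Kaneda proved that its regular indecomposable projective modules are rigid. These modules form the lowest cell of tilting modules. We show that this cell is untypical: as $n\to\infty$, for almost all cells of $U_q(\mathfrak{sl}_n)$ the density of rigid tilting modules in the cell tends to zero. In every cell with at most four exceptions, a positive proportion of the tilting modules is non-rigid.

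The proof rests on a study, in all types, of weights lying far out along a face of the dominant chamber. There we express the socle and the Loewy length of a Weyl module in terms of a Levi subalgebra. For each root system this reduces the rigidity problem for regular Weyl modules to a finite list. We also bound the socles of tilting modules. When the Weyl factors stay near the highest weight and this weight is in the bottom alcove for the Levi subalgebra, the bound gives a criterion for rigidity in terms of Kazhdan--Lusztig polynomials.

\noindent 17B37, 20G05

\section{Introduction}

A module is rigid when its radical series and its socle series agree. Andersen and Kaneda \cite{AK} asked which indecomposable tilting modules for a quantum group at a root of unity have this property. They proved rigidity for the regular projective ones, and for Weyl modules whose highest weights are far from all walls of the dominant chamber. In type $B_2$ they found a single regular Weyl module which is not rigid, and showed that the corresponding tilting module is not rigid either. This leaves open whether non-rigidity is an accident of small weights. We show that it is not.

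Tilting modules fall into cells, indexed by nilpotent orbits \cite{Os}, and the projective modules make up just one of them. In type $A_{n-1}$ the cells correspond to the partitions $\pi$ of $n$. Our main result, Theorem 5.3, bounds the upper density $\delta(\pi)$ of the rigid modules in the cell $\pi$. It gives $\delta(\pi)<1$ unless $\pi$ is one of $(n)$, $(n-1,1)$, $(2,1^{n-2})$, $(1^n)$. It also shows that, for each $\varepsilon>0$, the proportion of partitions of $n$ with $\delta(\pi)>\varepsilon$ tends to $0$. The cause differs from that in the $B_2$-example, since in each of these cells almost all Weyl modules are rigid. For $n\geq4$ we find moreover that every thick tensor ideal strictly containing the projective modules has infinitely many non-rigid regular members (Corollary 5.5). This makes precise the suggestion in \cite{AK} that the theorem there is best possible.

A typical weight in a cell is close to the walls in some set $I$ of simple roots and far from the others. We study such weights for arbitrary root systems. Let $D$ be the number of positive roots not spanned by $I$. Theorem 3.3 says that the socle of the Weyl module is obtained from the socle of the Weyl module for the Levi subalgebra by moving it $D$ layers down. Hence finitely many cases decide the rigidity of all regular Weyl modules (Corollary 3.4). Theorem 3.8 says that the simple submodules of a tilting module with weights near the highest weight lie at least $D$ steps below the middle of its grading. This leads to a numerical criterion for rigidity, Theorem 3.9. Finally, every irreducible root system of rank at least $3$ has infinitely many non-rigid tilting modules with rigid Weyl modules (Theorem 4.4).

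We do not classify all rigid tilting modules. In particular, the sufficiency in Theorem 3.9 is proved only when the Weyl factors stay within a bounded distance of the highest weight. The other results need no such hypothesis.

Besides \cite{AK} we use the Koszul grading on the principal block \cite{ABG}, \cite{BGS}, and the graded form \cite{Y} of Soergel's character formula \cite{So}. The deduction of rigidity from a grading goes back to \cite{BGS}. Abe and Kaneda \cite{AbK} determined the Loewy series of $G_1T$-modules parabolically induced from simple modules. Theorem 3.3 is a quantum counterpart of part of their work in which the inducing module need not be simple. Hazi has given a homological approach to rigidity \cite{H1} and has constructed balanced semisimple filtrations of tilting modules \cite{H2}. In category $\mathcal O$ the rigid tilting modules are known; see Coulembier \cite{Co}, who builds on work of Irving and Stroppel. That argument uses the fact that all Verma modules in a block have the same socle, which has no analogue here.

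Section 2 fixes notation and lists the facts we use. Section 3 treats weights far along a face. Section 4 produces non-rigid tilting modules in all types, and Section 5 counts them in type $A$.

\section{Notation and preliminaries}

\subsection{Weights}
Let $R$ be an irreducible root system with simple roots $S$, with $N$ positive roots and Coxeter number $h$. We write $X$ and $X^+$ for the integral and the dominant weights, and $\rho$ for half the sum of the positive roots. Put $\|\mu\|=\max_{\alpha\in R}|\la\mu,\alpha^\vee\ra|$.

Fix an odd integer $l>h$, prime to $3$ in type $G_2$. Let $W_l$ be the affine Weyl group and set $\Lambda=W_l\cdot0\cap X^+$. Each dominant alcove contains exactly one weight of $\Lambda$. All constants below may depend on $R$ and $l$.

\subsection{Modules}
Let $U_q$ be Lusztig's quantum group at a primitive complex $l$-th root of unity. Let $\cB$ be the principal block of its finite dimensional modules of type $\mathbf 1$. Every regular block is equivalent to $\cB$. For $\lambda\in\Lambda$ we have the simple, Weyl, dual Weyl and indecomposable tilting modules $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$, $T(\lambda)$. The Loewy length of $M$ is denoted $\Ll M$. Thus $M$ is rigid if $\rad^iM=\soc^{\Ll M-i}M$ for all $i$.

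Projective and injective modules coincide. The indecomposable ones in $\cB$ are the $T(\lambda)$ with $\lambda\in(l-1)\rho+X^+$. For such $\lambda$ we have
\[
\Ll T(\lambda)=2N+1,\qquad \Ll\Delta(\lambda)=N+1,
\]
see \cite[3.1, 3.17]{AK}. We write $T(\tilde\mu)$ for the injective envelope of $L(\mu)$, which is also its projective cover.

For $I\subset S$ let $U_q(I)$ be the Levi subalgebra, taken with the full Cartan part, and let $N_I$ be its number of positive roots. Its modules are written $L^I(\lambda)$, $\Delta^I(\lambda)$, $\nabla^I(\lambda)$, $T^I(\lambda)$. They are outer tensor products over the components of $I$, so the preceding paragraph applies to them with $N_I$ in place of $N$. We call $\lambda\in\Lambda$ \emph{$I$-fundamental} if it lies in the bottom alcove for $U_q(I)$. This is equivalent to $\Delta^I(\lambda)$ being simple.

\begin{lemma}
There is a constant $c$ such that $\|\mu-\nu\|\leq c$ whenever $\mu$ and $\nu$ are highest weights of composition factors of one indecomposable projective module for $U_q$ or for some $U_q(I)$. In particular, $\Ext^i(L(\mu),L(\nu))\neq0$ implies $\|\mu-\nu\|\leq ci$.
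\end{lemma}

\begin{proof}
Such a module has the form $Q\otimes E^{[1]}$, where $Q$ belongs to a finite list and $E^{[1]}$ is the Frobenius twist of a simple module $E$ for the complex Lie algebra; see the proof of \cite[3.26]{AK}. By the tensor product theorem for simple modules, the highest weights of its composition factors are at bounded distance from the highest weight of $E^{[1]}$. The last assertion follows from a minimal projective resolution.
\end{proof}

The same bound holds for the composition factors of a Weyl module.

\subsection{Gradings}
By \cite{ABG}, $\cB$ is equivalent to the category of Iwahori-constructible perverse sheaves on an affine Grassmannian. Its mixed version gives the following facts, see \cite[Section 4]{BGS} and \cite{Y}. Our convention is that $M\la j\ra$ is $M$ with all degrees raised by $j$.

\begin{enumerate}
\item[(G1)] $\cB$ is the category of finite dimensional modules over a locally finite dimensional, non-negatively graded algebra with semisimple degree zero part. The modules $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$, $T(\lambda)$ have graded lifts, which we normalize by placing the factor $L(\lambda)$ in degree $0$. There is a duality which reverses degrees, fixes $L(\lambda)$ and $T(\lambda)$, and exchanges $\Delta(\lambda)$ and $\nabla(\lambda)$.
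\item[(G2)] In the graded category, $\Ext^i(\Delta(\lambda),L(\mu)\la j\ra)=0$ unless $j=i$.
\item[(G3)] The multiplicity of $\Delta(\mu)\la-j\ra$ in a Weyl filtration of $T(\lambda)$ is the coefficient of $v^j$ in the antispherical Kazhdan--Lusztig polynomial $n_{\mu,\lambda}\in\Z[v]$ of \cite{So}. By duality this is also the multiplicity of $\nabla(\mu)\la j\ra$ in a dual Weyl filtration.
\end{enumerate}

Extension groups are taken in the graded category whenever shifts are displayed.

\subsection{Rigidity of graded modules}
By (G2) and duality, $\Ext^1(L(\lambda),L(\mu)\la j\ra)$ vanishes for $j\neq1$. So the algebra in (G1) is generated in degrees $0$ and $1$. This has the following consequence, cf.\ \cite[2.4.1]{BGS}.

\begin{lemma}
Let $M$ be a graded module whose head lies in a single degree $d$. Then $\rad^iM=M_{\geq d+i}$. Moreover, $M$ is rigid if and only if its socle lies in a single degree.
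\end{lemma}

\begin{proof}
The first claim holds because $M_d$ generates $M$. Dually, if the socle lies in one degree, then the socle series is the filtration by degree, so $M$ is rigid. If $M$ is rigid, its socle is the last non-zero power of the radical, which lies in one degree.
\end{proof}

Hence $\Delta(\lambda)$ occupies the degrees $0,\dots,\Ll\Delta(\lambda)-1$. The self-dual module $T(\tilde\mu)$ occupies the degrees $-N,\dots,N$ and has socle $L(\mu)\la N\ra$.

\section{Loewy structure along a face}

Fix a proper subset $I\subset S$ and put
\[
D=N-N_I,\qquad d_I(\lambda)=\min_{\alpha\in S\setminus I}\la\lambda+\rho,\alpha^\vee\ra .
\]
A statement holds for \emph{far} weights if it holds whenever $d_I$ exceeds a suitable constant. No condition is placed on the coordinates belonging to $I$. For $\mu\in\Z R$, let $\hgt\mu$ be the sum of the coefficients in $\mu$ of the simple roots outside $I$.

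\subsection{Levi subalgebras}
Give $X/\Z I$ the order induced by the dominance order. For a coset $\gamma$ and a module $M$, let $M_\gamma$ be the sum of the weight spaces with weights in $\gamma$. It is a $U_q(I)$-module. Let $\cB_{\leq\gamma}\subset\cB$ consist of the modules all of whose weights have cosets $\leq\gamma$. Let $\cB_\gamma$ be the category of $U_q(I)$-modules with composition factors $L^I(\mu)$, $\mu\in\Lambda\cap\gamma$. Both are highest weight categories with finitely many simple objects.

The exact functor $\cB_{\leq\gamma}\to\cB_\gamma$, $M\mapsto M_\gamma$, has parabolic induction $H$ as its right adjoint. For dominant $\mu$ we have $H(\nabla^I(\mu))=\nabla(\mu)$, and the higher derived functors vanish on $\nabla^I(\mu)$ by Kempf's theorem \cite{APW}. Using an injective copresentation we get $H(E)_\gamma=E$ for all $E\in\cB_\gamma$. Hence $\cB_\gamma$ is the Serre quotient of $\cB_{\leq\gamma}$ by the modules with $M_\gamma=0$.

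We use the standard properties of such quotients \cite[Appendix]{Do}. For $\mu\in\Lambda\cap\gamma$ we have $T(\mu)_\gamma=T^I(\mu)$, and similarly for $L$, $\Delta$, $\nabla$. The quotient functor has a left adjoint $V$. It takes $\Delta^I(\mu)$ to $\Delta(\mu)$ and is exact on modules with Weyl filtrations. If all Weyl factors of $M$ have highest weights in $\gamma$, then $M=V(M_\gamma)$. In particular $V(T^I(\mu))$ is the submodule of $T(\mu)$ generated by $T(\mu)_\gamma$.

The category $\cB_\gamma$ inherits a grading and a duality, and $V$ is a graded functor. Property (G2) passes to $\cB_\gamma$, because the quotient functor preserves the groups $\Ext^i(\Delta(\mu),-)$ for $\mu\in\gamma$. So Lemma 2.2 holds in $\cB_\gamma$.

\subsection{Projective modules}
For any $U_q$-module $M$, let $M'$ be the largest submodule whose weights have cosets $\leq\gamma$, and put $M^\gamma=(M')_\gamma$. This construction is additive, and for $M\in\cB$ and $E\in\cB_\gamma$ we have
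\[
\Hom(V(E),M)=\Hom(E,M^\gamma).\tag{1}
\]

\begin{lemma}
The functor $V$ is exact on short exact sequences in $\cB_\gamma$ whose composition factors have far highest weights. The constant does not depend on $\gamma$.
\end{lemma}

\begin{proof}
It suffices to check exactness after applying $\Hom(-,Q)$, for each indecomposable injective $Q=T(\nu)$ in $\cB$. By (1) there is nothing to prove unless $Q^\gamma$ has a composition factor $L^I(\mu)$ with $\mu$ far. In that case $L(\mu)$ is a composition factor of $Q$, so $\nu$ is far by Lemma 2.1. We show that $Q^\gamma$ is then injective for $U_q(I)$.

Write $\nu=\kappa+\eta$ with $\kappa\in(l-1)\rho+lX^+$ and $\eta$ restricted. By the tensor identity, $Q$ is a summand of
\[
M=\nabla(\kappa)\otimes T(\eta)=H(\nabla^I(\kappa)\otimes T(\eta)).
\]
Over the parabolic subalgebra, $T(\eta)$ is filtered by the modules $T(\eta)_\delta$, $\delta\in X/\Z I$, with lower cosets giving submodules. The module $\nabla^I(\kappa)$ is injective for $U_q(I)$, hence so is $\nabla^I(\kappa)\otimes T(\eta)_\delta$. The latter therefore has a dual Weyl filtration. The highest weights of its factors are at bounded distance from $\kappa$, so they are dominant for $R$ because $\kappa$ is far.

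By Kempf's theorem, $M$ is filtered by the modules $H(\nabla^I(\kappa)\otimes T(\eta)_\delta)$. Each of them has a dual Weyl filtration with highest weights in the single coset $\kappa+\delta$. It follows that $M^\gamma=\nabla^I(\kappa)\otimes T(\eta)_{\gamma-\kappa}$. This module is injective, and $Q^\gamma$ is a summand of it.
\end{proof}

For $\mu\in\Lambda$ the module $T^I(\tilde\mu)$ is indecomposable and injective. Define $\mu^\sharp$ by
\[
\soc T^I(\tilde\mu)=L^I(\mu^\sharp)\la N_I\ra .
\]
Then $\hgt\mu^\sharp=\hgt\tilde\mu$ and $\|\mu^\sharp-\mu\|\leq c$. The map $\mu\mapsto\mu^\sharp$ is injective. Every far $\nu\in\Lambda$ is in its image, because the injective envelope of $L^I(\nu)$ then has highest weight in $(l-1)\rho+X^+$. We set
\[
Z(\mu)=V(L^I(\mu^\sharp))\la-D\ra .
\]

\begin{prop}
Let $\mu\in\Lambda$ be far.
\begin{enumerate}[i)]
\item $Z(\mu)\la N\ra$ embeds in $T(\tilde\mu)$. In particular $\soc Z(\mu)=L(\mu)$, in degree $0$.
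\item The cokernel of this embedding is filtered by shifts of modules $Z(\nu)$ with $\hgt\tilde\nu\leq\hgt\tilde\mu$ and $\|\nu-\mu\|\leq c$.
\item Every composition factor of $Z(\mu)/L(\mu)$ has the form $L(\nu)\la-m\ra$ with $m\geq1$, $\hgt\tilde\nu>\hgt\tilde\mu$ and $\|\nu-\mu\|\leq c$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma 3.1 gives $V(L^I(\mu^\sharp))\la N_I\ra\subset V(T^I(\tilde\mu))\subset T(\tilde\mu)$. This is i).

For ii), group the Weyl factors of $T(\tilde\mu)$ according to their cosets. This gives a filtration by modules $V(E)$, beginning with $V(T^I(\tilde\mu))$. By Lemma 3.1 we may refine it along composition series of the modules $E$. The new factors are shifts of modules $Z(\nu)$ with $\nu^\sharp\leq\tilde\mu$. By i), each such $L(\nu)$ is a composition factor of $T(\tilde\mu)$.

In iii), the claims on $m$ and on $\|\nu-\mu\|$ follow from i). Let $\gamma$ be the coset of $\tilde\mu$. By (1), the total multiplicity of $L(\nu)$ in $Z(\mu)$ is
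\[
\dim\Hom(Z(\mu),T(\tilde\nu))=\dim\Hom(L^I(\mu^\sharp),T(\tilde\nu)^\gamma).
\]
This is zero unless the coset of $\tilde\nu$ is $\geq\gamma$. If that coset equals $\gamma$, then $T(\tilde\nu)^\gamma=T^I(\tilde\nu)$, so the multiplicity is $1$ for $\nu=\mu$ and $0$ otherwise.
\end{proof}

\subsection{Weyl modules}

\begin{thm}
Let $\lambda\in\Lambda$ be far, and write $\soc\Delta^I(\lambda)=\bigoplus_sL^I(\mu_s^\sharp)\la k_s\ra$. Then
\[
\soc\Delta(\lambda)=\bigoplus_sL(\mu_s)\la k_s+D\ra .
\]
Consequently $\Ll\Delta(\lambda)=D+\Ll\Delta^I(\lambda)$, and $\Delta(\lambda)$ is rigid if and only if $\Delta^I(\lambda)$ is rigid.
\end{thm}

\begin{proof}
The injective envelope of $\Delta^I(\lambda)$ is $\bigoplus_sT^I(\tilde\mu_s)\la k_s-N_I\ra$. Applying $V$ and Lemma 3.1 we obtain
\[
\bigoplus_sZ(\mu_s)\la k_s+D\ra\subset\Delta(\lambda)\subset\bigoplus_sT(\tilde\mu_s)\la k_s-N_I\ra .
\]
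Both outer modules have the socle in the statement, hence so does $\Delta(\lambda)$. The top degree of a graded module lies in its socle, so the remaining claims follow from Lemma 2.2.
\end{proof}

\begin{cor}
There is a constant $K$ with the following property. For $\lambda\in\Lambda$ put $I(\lambda)=\{\alpha\in S\mid\la\lambda+\rho,\alpha^\vee\ra<K\}$. Then $\Delta(\lambda)$ is rigid if and only if $\Delta^{I(\lambda)}(\lambda)$ is rigid. Up to twists by characters, only finitely many modules $\Delta^{I(\lambda)}(\lambda)$ occur.
\end{cor}

\begin{proof}
Choose $K$ large enough for Theorem 3.3 to apply to every proper subset of $S$.
\end{proof}

\begin{rem}
For $I=\emptyset$ we recover \cite[3.24]{AK}. The non-rigid Weyl module of \cite[5.9]{AK} produces infinitely many non-rigid Weyl modules in types $B_n$ and $C_n$ with $n\geq3$, and in type $F_4$. If $\lambda$ is far and $I$-fundamental, then $\Delta(\lambda)$ is rigid, with simple socle and Loewy length $D+1$.
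\end{rem}

\subsection{Extensions}
In the next two lemmas the meaning of ``far'' depends on $i$.

\begin{lemma}
Let $i\geq0$, let $\mu$ be far and let $\lambda\in\Lambda$ be arbitrary. If $i+k<D$, then $\Ext^i(Z(\mu)\la k\ra,T(\lambda))=0$.
\end{lemma}

\begin{proof}
By (G3) we may replace $T(\lambda)$ by $\nabla(\nu)\la j\ra$ with $j\geq0$. Let $\gamma$ be the coset of $\mu^\sharp$, and take a minimal graded projective resolution of $L^I(\mu^\sharp)$ in $\cB_\gamma$. By Lemmas 2.1 and 3.1, its first $i+2$ terms stay exact under $V$. The resulting modules have Weyl filtrations, so they are acyclic for $\Hom(-,\nabla(\nu))$. By (1), the group in question is zero if $\nu\notin\gamma$. If $\nu\in\gamma$ it equals
\[
\Ext^i_{\cB_\gamma}(L^I(\mu^\sharp)\la k-D\ra,\nabla^I(\nu)\la j\ra).
\]
By the dual of (G2) this vanishes unless $i+k-D=j$, which is impossible.
\end{proof}

\begin{lemma}
Let $i\geq0$, let $\mu$ be far and let $\lambda\in\Lambda$ be arbitrary. If $\Ext^i(L(\mu),T(\lambda))\neq0$, then $\hgt\tilde\mu\leq\hgt\lambda$.
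\end{lemma}

\begin{proof}
We first show that $\Ext^i(L(\mu),Z(\nu))\neq0$, with $\nu$ far, implies $\hgt\tilde\mu\leq\hgt\tilde\nu$. For $i=0$ we have $\mu=\nu$ by Proposition 3.2 i). For $i>0$ the group is a quotient of $\Ext^{i-1}(L(\mu),T(\tilde\nu)/Z(\nu))$, since $T(\tilde\nu)$ is injective. So the claim follows by induction from Proposition 3.2 ii).

Now choose a Weyl factor $\Delta(\eta)$ of $T(\lambda)$ with $\Ext^i(L(\mu),\Delta(\eta))\neq0$. Lemma 2.1 gives $\|\eta-\mu\|\leq c(i+1)$, so $\eta$ is far. By Lemma 3.1, $\Delta(\eta)=V(\Delta^I(\eta))$ is filtered by shifts of modules $Z(\nu)$ with $\nu$ far and $\hgt\tilde\nu=\hgt\eta$. Hence $\hgt\tilde\mu\leq\hgt\eta\leq\hgt\lambda$.
\end{proof}

\subsection{Socles and rigidity of tilting modules}

\begin{thm}
For each $r\geq0$ there is a constant $K$ such that the following holds. If $d_I(\lambda)\geq K$ and $L(\mu)\la k\ra$ is a submodule of $T(\lambda)$ with $\|\mu-\lambda\|\leq r$, then $k\geq D$.
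\end{thm}

\begin{proof}
Choose an integer $t$ larger than $\hgt\nu$ for all $\nu\in\Z R$ with $\|\nu\|\leq r$. Choose $K$ so that Proposition 3.2, and Lemmas 3.6 and 3.7 for all $i\leq t$, apply to every weight within distance $r+ct$ of $\lambda$.

Suppose $k<D$. Starting from $(\mu_0,k_0)=(\mu,k)$, we construct pairs $(\mu_i,k_i)$ for $i\leq t$ with
\begin{gather*}
\Ext^i(L(\mu_i)\la k_i\ra,T(\lambda))\neq0,\qquad i+k_i<D,\\
\hgt\tilde\mu_i\geq\hgt\mu+i,\qquad\|\mu_i-\lambda\|\leq r+ci.
\end{gather*}
These conditions hold for $i=0$, since $\tilde\mu\geq\mu$. Assume they hold for some $i<t$. Lemma 3.6 gives $\Ext^i(Z(\mu_i)\la k_i\ra,T(\lambda))=0$. By the long exact sequence,
\[
\Ext^{i+1}\big((Z(\mu_i)/L(\mu_i))\la k_i\ra,T(\lambda)\big)\neq0 .
\]
The same is then true for some composition factor $L(\mu_{i+1})\la k_{i+1}\ra$ of the first argument. Proposition 3.2 iii) gives $k_{i+1}\leq k_i-1$, together with the two conditions on $\mu_{i+1}$.

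For $i=t$, Lemma 3.7 yields $\hgt\mu+t\leq\hgt\lambda$. This contradicts the choice of $t$.
\end{proof}

We need one general observation. For any $\lambda\in\Lambda$,
\[
\text{if $T(\lambda)$ is rigid, then }\Ll T(\lambda)=2\Ll\Delta(\lambda)-1.\tag{2}
\]
Indeed, put $m=\Ll\Delta(\lambda)$. The factor $L(\lambda)$ occurs once in $T(\lambda)$, and $\Delta(\lambda)$ is the smallest submodule containing it. So it occurs in $\soc^iT(\lambda)$ exactly when $i\geq m$. By duality it occurs in $\rad^iT(\lambda)$ exactly when $i\leq m-1$. Comparing the two series gives (2).

\begin{thm}
For each $r\geq0$ there is a constant $K$ such that the following holds for all $I$-fundamental $\lambda\in\Lambda$ with $d_I(\lambda)\geq K$.
\begin{enumerate}[i)]
\item If $T(\lambda)$ is rigid, then $\Ll T(\lambda)=2D+1$, and $\deg n_{\mu,\lambda}\leq D$ for all $\mu$ with $\|\mu-\lambda\|\leq r$.
\item Suppose $n_{\mu,\lambda}=0$ whenever $\|\mu-\lambda\|>r$. Then $T(\lambda)$ is rigid if and only if $\deg n_{\mu,\lambda}\leq D$ for all $\mu$. In that case its Loewy series is the filtration by degree.
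\end{enumerate}
\end{thm}

\begin{proof}
Take $K$ large enough for Theorem 3.3, and for Theorem 3.8 with $r+2c$ in place of $r$. Write $T=T(\lambda)$.

i) The Loewy length is given by (2) and Remark 3.5. Suppose $\deg n_{\mu,\lambda}=j>D$ with $\|\mu-\lambda\|\leq r$. Then $L(\mu)\la-j\ra$ is a composition factor of $T$, and hence of an indecomposable summand $P$ of the graded projective cover of $T$. The head of $P$ lies in a degree $-j'\leq-j$.

The image $M$ of $P$ is not contained in $\rad T=\soc^{2D}T$. Therefore $\rad^{2D}M$ is a non-zero submodule of $\soc T$. By Lemma 2.2 it lies in degree $2D-j'<D$. The highest weights of its simple summands are within distance $c$ of $\mu$. This contradicts Theorem 3.8.

ii) Necessity follows from i). Conversely, if all degrees are at most $D$, then $T$ lies in the degrees $-D,\dots,D$, by (G3) and self-duality. All its composition factors have highest weights within distance $r+c$ of $\lambda$. By Theorem 3.8 the socle lies in degree $D$, and dually the head lies in degree $-D$. Now apply Lemma 2.2.
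\end{proof}

\begin{rem}
The hypothesis in ii) holds for projective modules by Lemma 2.1. We do not know for which faces it holds with a fixed $r$. It should not be taken for granted, since the $W$-graph of an affine Weyl group need not be locally finite \cite{Lu}. It is not used below.
\end{rem}

\section{Non-rigid tilting modules}

In this section $R$ has rank at least $2$. Let $\lambda\in\Lambda$, and let $J\subset S$ be a set of mutually orthogonal roots with $\la\lambda+\rho,\alpha^\vee\ra>l$ for all $\alpha\in J$. Let $e_\alpha\in\{1,\dots,l-1\}$ be the residue of $\la\lambda+\rho,\alpha^\vee\ra$ modulo $l$. We put
\[
\lambda^J=\lambda-\sum_{\alpha\in J}e_\alpha\alpha\in\Lambda .
\]
Thus $\lambda^J$ is obtained by reflecting $\lambda$ in the nearest lower $\alpha$-hyperplane for each $\alpha\in J$.

\subsection{Loewy lengths}
For $J=\emptyset$ the following inequality is \cite[3.10]{AK}.

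\begin{prop}
If $\Delta(\lambda)$ is rigid, then
\[
\Ll T(\lambda)\geq\Ll\Delta(\lambda)+\Ll\Delta(\lambda^J)-|J|-1 .
\]
\end{prop}

\begin{proof}
Put $j=|J|$, $m=\Ll\Delta(\lambda)-1$ and $\gamma=\lambda+\Z J$. The root system of $U_q(J)$ has type $A_1^j$. So $T^J(\lambda)$ has a simple head and has $\Delta^J(\lambda^J)$ among its Weyl factors. The module $\nabla^J(\lambda)=\nabla(\lambda)_\gamma$ occupies the degrees $-j,\dots,0$. In particular $j\leq m$.

Let $M=\rad^{m-j}T(\lambda)$. Its image in $\nabla(\lambda)$ is $\rad^{m-j}\nabla(\lambda)$. Since $\Delta(\lambda)$ is rigid, the head of $\nabla(\lambda)$ lies in degree $-m$. By Lemma 2.2 the image is therefore $\nabla(\lambda)_{\geq-j}$.

It follows that $M_\gamma\subset T^J(\lambda)$ maps onto $\nabla^J(\lambda)$. As $T^J(\lambda)$ has a simple head, $M_\gamma=T^J(\lambda)$. Hence $M$ contains $V(T^J(\lambda))$, which has $\Delta(\lambda^J)$ as a subquotient. We conclude that
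\[
\Ll T(\lambda)=m-j+\Ll M\geq m-j+\Ll\Delta(\lambda^J).\qedhere
\]
\end{proof}

Theorem 3.3 turns this into a test inside a Levi subalgebra.

\begin{cor}
Let $I$ be a proper subset of $S$, let $J\subset S\setminus I$ consist of mutually orthogonal roots, and let $\lambda$ be far. Suppose that $\Delta^I(\lambda)$ is rigid and that
\[
\Ll\Delta^I(\lambda^J)>\Ll\Delta^I(\lambda)+|J| .
\]
Then $\Delta(\lambda)$ is rigid and $T(\lambda)$ is not.
\end{cor}

\begin{proof}
The weight $\lambda^J$ is also far. By Theorem 3.3, $\Delta(\lambda)$ is rigid and $\Ll\Delta(\lambda^J)>\Ll\Delta(\lambda)+|J|$. Proposition 4.1 gives $\Ll T(\lambda)>2\Ll\Delta(\lambda)-1$. Now use (2).
\end{proof}

\subsection{Examples in all ranks}

\begin{prop}
Let $\lambda$ be far and $I$-fundamental. Then $T(\lambda)$ is non-rigid in each of the following cases.
\begin{enumerate}[i)]
\item For some $\alpha\notin I$, the weight $\lambda^{\{\alpha\}}$ lies outside the bottom alcove for two different components of $I$.
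\item For some orthogonal $\alpha,\beta\notin I$, the $U_q(I)$-alcove of $\lambda^{\{\alpha,\beta\}}$ is the highest of six dominant alcoves surrounding a facet with stabilizer of type $A_2$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Corollary 4.2 with $\Ll\Delta^I(\lambda)=1$.

In case i), two of the outer tensor factors of $\Delta^I(\lambda^{\{\alpha\}})$ have Loewy length at least $2$. So this module has Loewy length at least $3$.

In case ii) we use the argument of \cite[3.5--3.9]{AK}. Choose adjacent alcoves $A_0>A_1>A_2>A_3$ around the facet, with $A_0$ the highest. There are non-zero maps $\nabla^I(A_{i-1})\to\nabla^I(A_i)$. Each becomes an isomorphism on translation to the common wall, and hence on translation to the facet. So their composite is non-zero. Each map kills the socle of its source, and therefore $\Ll\nabla^I(A_0)\geq4$.
\end{proof}

\begin{thm}
If $R$ has rank at least $3$, there are infinitely many $\lambda\in\Lambda$ for which $\Delta(\lambda)$ is rigid and $T(\lambda)$ is not.
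\end{thm}

\begin{proof}
Choose a path $\beta,\beta',\alpha$ in the Dynkin diagram such that $I=\{\beta,\beta'\}$ has type $A_2$. Write $x,x'$ for the coordinates of $(\lambda+\rho)/l$ at $\beta,\beta'$, and put $d=e_\alpha/l$. Consider the conditions
\[
x>1,\qquad x+x'<2,\qquad x'-d\la\alpha,\beta'^\vee\ra>1.\tag{3}
\]
The last one says that the $\beta'$-coordinate of the reflected weight exceeds $1$. So (3) depends only on the alcove of $\lambda$. It holds near every real point with $(x,x',d)=(1.1,\,0.8,\,0.5)$. Hence it holds for weights of $\Lambda$ with $d_I(\lambda)$ arbitrarily large.

By the first two conditions, $\lambda$ lies in the $U_q(I)$-alcove of $l\omega_\beta$, where $\omega_\beta$ is the fundamental weight. The Weyl module for this alcove has two composition factors, so it is rigid of Loewy length $2$. Both $I$-coordinates of $\lambda^{\{\alpha\}}+\rho$ exceed $l$, so $\Ll\Delta^I(\lambda^{\{\alpha\}})=N_I+1=4$. Corollary 4.2 applies.
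\end{proof}

\section{Type $A_{n-1}$}

\subsection{Cells}
Let $R$ have type $A_{n-1}$. For $\lambda\in\Lambda$ write $(\lambda+\rho)/l=(x_1>\dots>x_n)$, up to a common translation. Define a partial order on $\{1,\dots,n\}$ by $i\prec j$ if $x_i-x_j>1$. Let $\pi(\lambda)$ be the partition of $n$ for which $\pi_1+\dots+\pi_k$ is the largest size of a union of $k$ antichains. Its number of parts is the largest size of a chain.

By Shi \cite{Sh1}, the sets $\Lambda_\pi=\{\lambda\in\Lambda\mid\pi(\lambda)=\pi\}$ are the Kazhdan--Lusztig cells of dominant alcoves. By Ostrik \cite{Os} they are the cells of tilting modules: $T(\lambda)$ and $T(\mu)$ generate the same thick tensor ideal exactly when $\pi(\lambda)=\pi(\mu)$. The projective modules form the cell $(1^n)$, and the trivial module forms the cell $(n)$.

For an integer $t$ let $\Lambda_\pi(t)=\{\lambda\in\Lambda_\pi\mid x_1-x_n<t\}$. We set
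\[
\delta(\pi)=\limsup_{t\to\infty}\frac{\#\{\lambda\in\Lambda_\pi(t)\mid T(\lambda)\text{ is rigid}\}}{\#\Lambda_\pi(t)} .
\]
All alcoves have the same volume. So choosing $\lambda$ uniformly in $\Lambda_\pi(t)$ amounts to choosing a real point $x$ uniformly in the union of the corresponding alcoves.

Let $\pi$ have $m\geq2$ parts and fix $K\geq1$. Cut the sequence $x_1,\dots,x_n$ into \emph{clusters} at the gaps $x_i-x_{i+1}$ which exceed $K$. The \emph{width} of a cluster is the difference between its first and last entries.

\begin{lemma}
With probability tending to $1$ as $t\to\infty$, there are exactly $m$ clusters, each has width less than $1$, and their sizes $a_1,\dots,a_m$ are the parts of $\pi$ in some order.

Let $1-u_i$ be the width of the $i$-th cluster and $d_i$ the fractional part of the gap following it. In the limit, the order of the parts is uniformly distributed. Given the order, the variables $u_1,\dots,u_m,d_1,\dots,d_{m-1}$ are independent, each $d_i$ is uniform on $(0,1)$, and
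\[
\mathbb P(u_i>s)=(1-s)^{a_i-1}\qquad(0\leq s<1).
\]
\end{lemma}

\begin{proof}
One entry from each cluster gives a chain, so there are at most $m$ clusters. The points with fewer than $m$ clusters have at most $m-2$ gaps larger than $K$. They fill a volume $O(t^{m-2})$.

If there are $m$ clusters, then each is an antichain, so has width less than $1$. Every antichain lies in one cluster, so the sizes are the parts of $\pi$. Conversely, every such configuration has partition $\pi$.

Fix the order of the sizes. The gaps inside the $i$-th cluster range over the open unit simplex of dimension $a_i-1$, which gives the law of $u_i$. The $m-1$ large gaps range over a simplex of side $t-O(1)$. Hence their fractional parts become uniform and independent of each other and of the small gaps. The total volume is asymptotic to
\[
\frac{t^{m-1}}{(m-1)!\prod_i(a_i-1)!},
\]
which does not depend on the order.
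\end{proof}

For a configuration as in the lemma, let $I$ consist of the simple roots inside the clusters. Then $\lambda$ is $I$-fundamental, and it is far once $K$ is large enough. We fix such a $K$. Remark 3.5 now gives the following.

\begin{cor}
In every cell, the weights $\lambda$ for which $\Delta(\lambda)$ is rigid with simple socle have density $1$.
\end{cor}

\subsection{The density of rigid tilting modules}

\begin{thm}
Let $\pi$ be a partition of $n$ with $m\geq2$ parts, of which $r$ are at least $2$.
\begin{enumerate}[i)]
\item With the limiting distribution of Lemma 5.1,
\[
\delta(\pi)\leq\mathbb E\prod_{i=1}^{m-1}\max(u_i,u_{i+1}).
\]
In particular $\delta((a,b))\leq\frac1a+\frac1b-\frac1{a+b-1}$.
\item $\delta(\pi)<1$ unless $\pi$ is $(n-1,1)$, $(2,1^{n-2})$ or $(1^n)$.
\item If $r\geq2$ and $\theta=r(r-1)/(2m)$, then $\delta(\pi)\leq4/\theta+(2/3)^{\theta/2}$.
\item For each $\varepsilon>0$, the proportion of partitions $\pi$ of $n$ with $\delta(\pi)>\varepsilon$ tends to $0$ as $n\to\infty$. Here $l$ may be any odd integer larger than $n$.
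\end{enumerate}
\end{thm}

\begin{proof}
i) Let $\alpha$ be the simple root between the clusters $i$ and $i+1$. Passing to $\lambda^{\{\alpha\}}$ lowers the last entry of cluster $i$ by $d_i$ and raises the first entry of cluster $i+1$ by $d_i$. Suppose $d_i>\max(u_i,u_{i+1})$. Then both clusters have size at least $2$, since $u=1$ for a single entry, and both new widths exceed $1$. By Proposition 4.3 i), $T(\lambda)$ is not rigid.

So rigidity requires $d_i\leq\max(u_i,u_{i+1})$ for all $i$. Integrating over the $d_i$ gives the bound. For two clusters of sizes $a$ and $b$ we have
\[
\mathbb Eu_1=\frac1a,\qquad\mathbb Eu_2=\frac1b,\qquad\mathbb E\min(u_1,u_2)=\frac1{a+b-1},
\]
which gives the special case. Note that $\mathbb E\max(u_1,u_2)$ decreases with $a$ and $b$, so it is at most $2/3$ when $a,b\geq2$.

ii) If $r\geq2$, then two parts of size at least $2$ are adjacent with positive probability, and i) gives $\delta(\pi)<1$.

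It remains to treat $\pi=(a,1^{m-1})$ with $a\geq3$ and $m\geq3$. With positive probability the large cluster $y_1>\dots>y_a$ is neither first nor last. Let $\alpha$ and $\beta$ be the simple roots on its two sides, and let $d,d'$ be the fractional parts of the corresponding gaps. These roots are orthogonal. In $\lambda^{\{\alpha,\beta\}}$ the entries $y_1$ and $y_a$ are replaced by $y_1+d$ and $y_a-d'$.

Suppose that
\[
d=1-(y_1-y_2)+\epsilon,\qquad d'=1-(y_2-y_a)+\epsilon',
\]
where $\epsilon,\epsilon'>0$ are small compared with the gaps in the cluster and with $1-(y_1-y_a)$. This is a non-empty open condition, so it has positive limiting probability. The new cluster is
\[
(y_2+1+\epsilon,\ y_2,\ y_3,\dots,y_{a-1},\ y_2-1-\epsilon').
\]
At $\epsilon=\epsilon'=0$ this is a strictly dominant point in which three entries are congruent modulo $1$ and there are no other congruences. Its stabilizer has type $A_2$, and our point lies in the highest alcove around it. Proposition 4.3 ii) shows that $T(\lambda)$ is not rigid.

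iii) Let $Y$ be the number of indices $i\leq m/2$ with $a_{2i-1}\geq2$ and $a_{2i}\geq2$. The factors in i) belonging to these disjoint pairs are independent, given the order. The other factors are at most $1$. Hence $\delta(\pi)\leq\mathbb E(2/3)^Y$.

Each index is counted with probability $r(r-1)/(m(m-1))$, so $\mathbb EY\geq\theta$. When $m\geq4$, two given indices are both counted with probability
\[
\frac{r(r-1)(r-2)(r-3)}{m(m-1)(m-2)(m-3)}\leq\Big(\frac{r(r-1)}{m(m-1)}\Big)^2 .
\]
Thus the variance of $Y$ is at most $\mathbb EY$. Chebyshev's inequality gives $\mathbb P(Y\leq\frac12\mathbb EY)\leq4/\theta$, and the bound follows.

iv) By Erd\H os and Lehner \cite{EL}, the proportion of partitions of $n$ with more than $\sqrt n\log n$ parts tends to $0$. By conjugation the same holds for the largest part. For the remaining partitions we have
\[
m\leq\sqrt n\log n,\qquad r\geq\frac{n-m}{\sqrt n\log n}.
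\]
So $\theta\geq\sqrt n/(4\log^3n)$ for large $n$, and iii) completes the proof.
\end{proof}

\begin{rem}
The failure of (2) can be arbitrarily large. Suppose that $d_i>\max(u_i,u_{i+1})$ for $j$ disjoint pairs of adjacent clusters, and let $J$ consist of the corresponding $j$ simple roots. Then $\Ll\Delta^I(\lambda^J)\geq2j+1$. Theorem 3.3 and Proposition 4.1 give $\Ll T(\lambda)\geq2\Ll\Delta(\lambda)-1+j$.
\end{rem}

\begin{cor}
Let $n\geq4$. Every thick tensor ideal of tilting modules which strictly contains the projective modules contains infinitely many non-rigid modules $T(\lambda)$, $\lambda\in\Lambda$.
\end{cor}

\begin{proof}
By \cite{Os} and \cite{Sh2}, the cells contained in a thick tensor ideal determine it, and they form a lower set for the dominance order on partitions. So the ideal contains the cell $(2,1^{n-2})$. For the far weights satisfying (3), exactly one gap $x_i-x_{i+1}$ is smaller than $1$. These weights therefore lie in $\Lambda_{(2,1^{n-2})}$, and their tilting modules are non-rigid by the proof of Theorem 4.4.
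\end{proof}

\end{document}
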